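# Exactly $k$-wise Independent Permutations in Constant Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A random permutation of $[u]$ is *$k$-wise independent* if it sends any $k$ distinct keys to $k$ uniformly random distinct keys. Siegel showed that $k$-wise independent *functions* can be evaluated in constant time, even for $k=u^{\Omega(1)}$. For permutations, which succinct dictionaries need, constant time has been available only with an additive error $1/\mathrm{poly}(u)$. Liu, Yin and Yu [LYY20] had to design their dictionary around this longstanding gap.

We close the gap with two constructions.

- For every $k\le u$ and every constant $\epsilon>0$, an exactly $k$-wise independent permutation can be stored in $O(ku^\epsilon)$ words. It can be evaluated and inverted in constant worst-case time.
- For $k\le u^{1/6}$ and $u$ a power of two, $O(1)$ calls to any family of $O(k)$-wise independent functions suffice. This gives the optimal cell-probe trade-off between time and space.

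As with Siegel's functions, a one-time set-up fails with probability $1/\mathrm{poly}(u)$. Once it has succeeded, independence is exact for all tuples.

## 1 Introduction

A succinct dictionary saves space by *quotienting*. It hashes a key, uses the leading bits of the hash value to select a bucket, and stores only the remaining bits. To keep the key recoverable, the hash function must be a permutation of the universe $[u]=\{0,\dots,u-1\}$. To balance the buckets, it must be highly independent. To keep the dictionary fast and small, it must run in constant time and little space.

Without the first requirement, the problem is well understood. Siegel [Sie04] constructed $k$-wise independent functions with evaluation time independent of $k$, and proved a lower bound on their space. Christiani, Pagh and Thorup [CPT15] obtained constant time with $O(ku^\epsilon)$ words.

No such theorem has been available for permutations. Demaine, Meyer auf der Heide, Pagh and Pătraşcu [DMPP06] pointed out the obstacle, and later dictionaries used approximately independent permutations [ANS10, BFKKL22]. Liu, Yin and Yu [LYY20, Section 3.2] observed that an efficient $O(\log u)$-wise independent permutation would turn their prefix-matching structure directly into a dictionary. Since constructing one with low space and time was an old open problem, they gave a special-purpose substitute.

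Approximation has a real price. Fix $n$ keys and a bucket $B\subseteq[u]$ with expected load $\lambda=n|B|/u$, and let $k\ge 2e\lambda$. Under exact $k$-wise independence, the bucket receives at least $k$ keys with probability at most
$$\binom nk (|B|/u)^k\le 2^{-k}.$$
An additive error of $1/\mathrm{poly}(u)$ gives no such exponential bound. Exactness also means that an algorithm making $k$ adaptive queries to $\pi$ and $\pi^{-1}$ has no advantage at all in distinguishing $\pi$ from a uniform permutation.

### 1.1 Main Results

Our first result is the analogue of Siegel's theorem for permutations, over the whole range of $k$.

**Theorem 1 (Constant time, informal).** *For every $k\le u$ and every constant $\epsilon>0$, an exactly $k$-wise independent permutation of $[u]$ can be sampled in $O(ku^\epsilon)$ expected time and stored in $O(ku^\epsilon)$ words. It can be evaluated and inverted in $O(1)$ worst-case time.*

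In particular, the idealized permutation of [LYY20] exists. Our second result says that permutations cost no more than functions, whatever the space budget.

**Theorem 2 (Reduction to functions, informal).** *If $u$ is a power of two and $k\le u^{1/6}$, then a Feistel network with $O(1)$ rounds, whose round functions are suitably drawn from any $O(k)$-wise independent family, is exactly $k$-wise independent.*

Together with a lower bound, this determines the cell-probe complexity.

**Theorem 3 (Optimal trade-off).** *Let $u$ be a power of two, $\log u\le k\le u^{1/6}$, and $S\ge k\log^2u$. With $S$ cells of $\Theta(\log u)$ bits, the number of probes needed to evaluate an exactly $k$-wise independent permutation of $[u]$ is*
$$\Theta\left(1+\frac{\log u}{\log (S/k)}\right).$$

Theorems 1 and 2 use a randomized set-up, which succeeds with probability $1-u^{-c}$ for any desired constant $c$. We cannot test whether it succeeded. The same is true of the functions in [Sie04, Tho13, CPT15], and [LYY20] uses a guarantee of this form. The failure event does not depend on the keys, and one successful set-up can be reused for any number of independent permutations. We do not optimize constants.

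### 1.2 Related Work

**Approximate independence.** Naor and Reingold [NR99], building on Luby and Rackoff [LR88], obtained almost $k$-wise independent permutations from $k$-wise independent functions. Kaplan, Naor and Reingold [KNR09] reduced the error by composition, achieved optimal description length, and asked for exact constructions. Arbitman, Naor and Segev [ANS10] combined these results with Siegel's functions to get constant time, $k=u^{\Omega(1)}$ and error $1/\mathrm{poly}(u)$.

**Exact independence.** Affine and Möbius maps handle $k\le3$ for suitable $u$. Finucane, Peled and Yaari [FPY15] constructed families of size $k^{2u}$ for infinitely many $u$ and $k$. Kuperberg, Lovett and Peled [KLP17] proved that families of size $u^{O(k)}$ exist.

The closest work to ours is that of Alon and Lovett [AL13]. They showed that an almost $2k$-wise independent family with error $u^{-\Theta(k)}$ supports an exactly $k$-wise independent distribution. Du, Cheng and Ma [DCM26] use a related reweighting for unitary designs. None of these results gives evaluation time independent of $k$.

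**Shuffles.** The network behind Theorem 1 is the Thorp shuffle [Tho73] with large switches. Related shuffles were analyzed by Håstad [Hås06] and by Morris, Rogaway and Stegers [MRS09].

### 1.3 Previous Construction

One can try to combine the tools above. Start with a Feistel network of error $u^{-\Omega(1)}$, compose independent copies until the error is $u^{-\Theta(k)}$, and reweight as in [AL13]. This takes $\Theta(k)$ copies, so evaluation takes time $\Omega(k)$. Computing the weights takes time $u^{O(k)}$.

The difficulty is not merely in the analysis. A balanced Feistel network reads only $\sqrt j$ function values per round on a $\sqrt j\times\sqrt j$ grid of keys, as long as the grid stays in place. With $O(1)$ rounds, it fixes the entire grid with probability at least $u^{-O(\sqrt j)}$, instead of about $u^{-j}$.

### 1.4 Our Techniques

We show that reweighting does not need a uniformly tiny error. It is enough that the part of the error that involves $j$ keys *jointly* is $u^{-Cj}$, for each $j\le 2k$ and one absolute constant $C$. We call this property *damping*. It permits an error $1/\mathrm{poly}(u)$ on pairs, and so is compatible with a constant number of rounds.

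Under damping, the weight of a permutation is a convergent series. Its $m$-th term is at most $u^{-\Omega(Cm)}$ and can be computed in time $u^{O(m)}$. Rejection sampling needs that term only when all earlier terms leave the decision open. Hence the expected cost of the correction is constant. This use of a series for exact sampling is classical [Dev86].

It remains to build fast damping networks, and we get past the grid example in two ways.

- For Theorem 1, keys that share a switch are moved by a fully random small permutation, so each still receives fresh randomness. We obtain these switches by running Siegel's construction over a symmetric group.
- For Theorem 2, we insert a fixed *wiring*, itself a two-round Feistel network. Every small set of keys is spread out on at least one side of it.

## 2 Preliminaries

### 2.1 Notation

Logarithms are base 2, and $(u)_j=u(u-1)\cdots(u-j+1)$. A *$j$-tuple* is an element of $[u]^j$ with distinct entries. Permutations act on tuples entry by entry.

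The *transition matrix of order $j$* of a random permutation $\pi$ has entries $\Pr[\pi(x)=y]$, indexed by $j$-tuples $x,y$. It determines the matrices of lower order. The permutation is *$k$-wise independent* if all entries of order $k$ equal $1/(u)_k$. For a distribution $\beta$ on the symmetric group $S_u$, we write $\beta^r$ for the law of the composition of $r$ independent samples.

We assume that $u$ is sufficiently large in terms of all constants. For bounded $u$, a random permutation can be stored as a table.

### 2.2 Computational Models

**Word RAM.** Words have $w$ bits, where $\log u\le w=O(\log u)$. Arithmetic, bitwise operations, and drawing a uniform integer from a given range take constant time.

A data structure has a *set-up*, a *sampler* and an *evaluation algorithm*. Its space is everything retained for evaluation, including the output of the set-up. The sampler is a Las Vegas algorithm with unrestricted scratch memory, whose use is bounded by its running time.

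**Cell probes.** The sampler writes $S$ cells of $w$ bits. A deterministic query algorithm computes $\pi(x)$ by reading at most $t$ cells adaptively. Computation and fixed advice are free.

### 2.3 Random Functions

A function is *$k$-wise independent* if its values on any $k$ distinct inputs are independent and uniform.

A map $\Gamma:[u]\to[R]^D$ is *$k$-unique* if every nonempty set $Z$ of at most $k$ inputs has the following property. There are $z\in Z$ and a position $d$ such that $\Gamma(z)_d\ne\Gamma(z')_d$ for all other $z'\in Z$.

**Theorem 4 ([CPT15, Theorem 1 and Lemma 2]).** *Let $k\le u$.*

1. *For all constants $\eta,c>0$, there is a randomized data structure for a map $\Gamma:[u]\to[R]^D$ with $R=O(ku^\eta)$ and $D=O(1)$. It uses $O(ku^\eta)$ words and construction time, evaluates $\Gamma$ in $O(1)$ time, and is $k$-unique with probability at least $1-u^{-c}$.*
2. *For every integer $t\ge1$, a $k$-unique map with $D=4t$ and $R\le 8ku^{1/t}$ exists.*

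Siegel's peeling argument works in any finite group.

**Lemma 5.** *Let $\Gamma$ be $k$-unique. Let $A_d[v]$, for $1\le d\le D$ and $v\in[R]$, be independent uniform elements of a finite group. Then*
$$z\mapsto A_1[\Gamma(z)_1]\cdots A_D[\Gamma(z)_D]$$
*is $k$-wise independent.*

*Proof.* Among at most $k$ inputs, some input reads an entry that no other reads. Conditioned on all other entries, its value is uniform and the other values are fixed. Remove this input and use induction. ∎

### 2.4 Collisions

**Lemma 6.** *Let $\xi_1,\dots,\xi_m$ be independent random variables. Each index $i$ has at most $J$ associated events. Each such event depends only on $\xi_i$ and at most one other variable, and has probability at most $q$ for every value of that other variable. If $Jq\le1$, then the probability that at least $h$ indices have an occurring event is at most $2^m(Jq)^{h/2}$.*

*Proof.* For each such index, choose an occurring event and draw an arrow to its other variable, if it has one. Cycles of arrows are disjoint and have length at least two. After deleting one event from each cycle, we can keep $\lceil h/2\rceil$ events whose arrows are acyclic.

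There are at most $2^mJ^{\lceil h/2\rceil}$ such selections. For a fixed one, expose the variables so that the head of each arrow precedes its tail. This shows that all selected events occur with probability at most $q^{\lceil h/2\rceil}$. ∎

## 3 Data Structures for Exactly Independent Permutations

In this section we state the main theorems formally and derive them from three lemmas, which are proved in Sections 4–6.

### 3.1 Damping and Reweighting

Give real functions on $[u]^j$ the $L^2$ norm of the uniform measure. Let $V_j$ consist of the functions $\Phi$ that satisfy two conditions:

- $\Phi$ vanishes whenever two entries of its argument are equal;
- summing $\Phi$ over any one coordinate, with the others fixed, gives zero.

A distribution $\beta$ on $S_u$ acts by
$$(T_\beta\Phi)(x)=\mathbb E_{\pi\sim\beta}\,\Phi(\pi(x)).$$
This operator is a contraction, and it preserves $V_j$.

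**Definition 7.** The distribution $\beta$ is *$(K,\gamma)$-damping* if $\|T_\beta\Phi\|\le u^{-\gamma j}\|\Phi\|$ for all $1\le j\le K$ and all $\Phi\in V_j$.

In the next lemma, a *step* is a word operation or an evaluation of a given permutation.

**Lemma 8 (Reweighting).** *For all constants $a,\gamma>0$ there is a constant $r$ with the following property. Let $2k\le u$, and let $\beta$ be $(2k,\gamma)$-damping. Suppose that for each $j\le2k$, its transition matrix of order $j$ can be computed exactly in $u^{aj}$ steps. Let $\mu$ have the same transition matrix of order $2k$ as $\beta^r$. Then there is a function $f:S_u\to[1/2,3/2]$ such that:*

1. *$\pi\mapsto f(\pi)\mu(\pi)$ is a $k$-wise independent probability distribution;*
2. *given $\pi$, a coin with heads probability exactly $f(\pi)/2$ can be tossed in $O(1)$ expected steps.*

Both of our samplers draw $\pi\sim\mu$, toss this coin, and repeat until it shows heads. Each trial succeeds with probability $1/2$, and the output has law $f\mu$. The output belongs to the support of $\mu$, so reweighting changes neither space nor evaluation time.

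### 3.2 Constant Time

**Theorem 9 (Constant time, formal).** *Let $\epsilon,c>0$ be constants and $1\le k\le u$. There is a data structure for a random permutation $\pi$ of $[u]$ such that:*

1. *the set-up takes $O(ku^\epsilon)$ time and succeeds with probability at least $1-u^{-c}$;*
2. *after any successful set-up, the sampler takes $O(ku^\epsilon)$ expected time and outputs an exactly $k$-wise independent $\pi$;*
3. *the space is $O(ku^\epsilon)$ words;*
4. *$\pi(x)$ and $\pi^{-1}(x)$ are computed in $O(1)$ worst-case time.*

We may assume $\epsilon<1$. If $k>u^{1-\epsilon}$, we store a uniform permutation and its inverse in full. Otherwise, put
$$M=\lfloor u^{\epsilon/4}\rfloor,\qquad L=\lfloor u/M\rfloor,\qquad N=ML.$$
Let $\ell=O(1/\epsilon)$ be the least integer with $M^\ell\ge N^2$.

A *shuffle round* on $[N]$ has independent uniform *switches* $\sigma_b\in S_M$, one for each $b\in[L]$. It maps
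$$aL+b\ \longmapsto\ bM+\sigma_b(a)\qquad(a\in[M],\ b\in[L]).$$
This map is a permutation of $[N]$.

**Lemma 10 (Shuffle).** *For $k\le u^{1-\epsilon}$, the composition of $\ell$ independent shuffle rounds is a $(2k,\epsilon/10)$-damping distribution on $S_N$.*

*Proof of Theorem 9.* A round moves a tuple $x$ to a tuple $y$ with probability either zero or $\prod_b1/(M)_{s_b}$, where $s_b$ counts the entries of $x$ that use switch $b$. Hence the transition matrices can be computed in $N^{O(j)}$ steps. Let $r$ be given by Lemmas 8 and 10.

The set-up builds a $2k$-unique map $\Gamma$ by Theorem 4, with $\eta=\epsilon/4$. For each of $r\ell$ rounds, a trial of the sampler draws fresh tables of uniform permutations $A_d[v]\in S_M$, and stores each permutation and its inverse as arrays. The switches of that round are
$$\sigma_b=A_1[\Gamma(b)_1]\circ\cdots\circ A_D[\Gamma(b)_D].$$
The tables occupy $O(r\ell DRM)=O(ku^\epsilon)$ words. A switch, and therefore the whole network, can be evaluated or inverted in $O(1)$ time.

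A $2k$-tuple uses at most $2k$ switches in each round. By Lemma 5, the network has the same transition matrix of order $2k$ as $r\ell$ ideal rounds. Lemma 8 now gives an exactly $k$-wise independent permutation $g$ of $[N]$.

Extend $g$ by fixing $N,\dots,u-1$, and put
$$\pi=\tau_{u-1}\circ\cdots\circ\tau_N\circ g,$$
where $\tau_i$ exchanges $i$ with an independent uniform element of $\{0,\dots,i\}$. For uniform $g$, these are the last steps of the Fisher–Yates shuffle, so $\pi$ would be uniform. For fixed $\tau_i$, an event about $k$ values of $\pi$ is an event about at most $k$ values of $g$. Thus $\pi$ is $k$-wise independent.

The product of the $\tau_i$ moves at most $2M$ points. We store it and its inverse in static dictionaries with constant worst-case lookup time [FKS84]. ∎

### 3.3 The Reduction to Functions

**Theorem 11 (Reduction to functions, formal).** *For every constant $c>0$ there is a constant $C$ with the following property. Let $u$ be a power of two, let $k\le u^{1/6}$, and let $\mathcal H$ be a $Ck$-wise independent family of functions $[u]\to[u]$. There is a data structure for a random permutation $\pi$ of $[u]$ such that:*

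1. *the set-up draws two members of $\mathcal H$ and succeeds with probability at least $1-u^{-c}$;*
2. *after any successful set-up, the sampler outputs an exactly $k$-wise independent $\pi$, using in expectation $O(1)$ draws from $\mathcal H$, function evaluations and word operations;*
3. *$\pi$ is represented by at most $C$ members of $\mathcal H$;*
4. *$\pi(x)$ and $\pi^{-1}(x)$ are computed with at most $C$ function evaluations and $O(1)$ word operations.*

Choose powers of two $n,p$ with $u=p^2n$ and $u^{1/5}\le n\le4u^{1/5}$. Then $p\ge u^{2/5}/2$. Write a point as $(a,b)$, with *row* $a=(a_1,a_2)\in[p]^2$ and *column* $b\in[n]$.

A *column round* and a *row round* are, respectively,
$$(a,b)\mapsto(a,b\oplus F(a)),\qquad (a,b)\mapsto(a\oplus G(b),b),$$
where $F$ and $G$ are fully random functions. Let $\mathsf Q$ denote a column round, followed by a row round and another column round, all independent.

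The *wiring* is the permutation $W(a_1,a_2,b)=(a_1',a_2',b)$ given by
$$a_1'=a_1\oplus f_1(b,a_2),\qquad a_2'=a_2\oplus f_2(b,a_1').$$

**Lemma 12 (Feistel network).** *Let $k\le u^{1/6}$ and $\Delta=60\lceil c+3\rceil$. Suppose that $f_1$ and $f_2$ are $2\Delta k$-wise independent. With probability at least $1-u^{-c}$ over their choice, the distribution obtained by applying $\mathsf Q$, then $W$, then an independent copy of $\mathsf Q$ is $(2k,1/(500\Delta))$-damping.*

*Proof of Theorem 11.* Truncating the outputs of members of $\mathcal H$ gives functions with all the required ranges. The set-up draws $f_1$ and $f_2$.

Each round has an explicit transition matrix, and $W$ can be tabulated with $u$ evaluations. Hence Lemma 8 applies to the distribution in Lemma 12. Compose $r$ copies of it, drawing the $6r$ round functions independently from $\mathcal H$. A $2k$-tuple reads each function at no more than $2k$ inputs, so its transition probabilities are those of the ideal network. Now reweight.

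Evaluation and inversion each use $8r$ function calls. ∎

## 4 From Damping to Exact Independence

We now prove Lemma 8.

### 4.1 Decomposing the Error

Give real functions on $S_u$ the inner product of the uniform distribution $U$. Let $\mathcal F_j$ be the span of the indicators $\mathbf 1[\pi(x)=y]$ of tuples of length at most $j$. Thus $\mathcal F_0$ consists of the constants, and $\mathcal F_i\mathcal F_j\subseteq\mathcal F_{i+j}$.

Let $\Pi_j$ be the orthogonal projection onto $\mathcal F_j$, and put $\mathcal E_j=\mathcal F_j\cap\mathcal F_{j-1}^\perp$. All these spaces are invariant under left translation. In particular, they are invariant under
$$(Tg)(\pi)=\mathbb E_{h\sim\beta}\,g(h\circ\pi).$$

**Claim 13.** *For $g\in\mathcal F_j$, we have $\|g\|_\infty\le u^j\|g\|$.*

*Proof.* Let $e_1,\dots,e_d$ be an orthonormal basis of $\mathcal F_j$, where $d\le u^{2j}$. The function $\sum_i e_i^2$ does not depend on the basis. It is therefore invariant under translation, and so is constant. Its mean is $d$. The claim follows from Cauchy–Schwarz. ∎

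**Claim 14.** *For $1\le j\le2k$, the norm of $T$ on $\mathcal E_j$ is at most $u^{-\gamma j}$.*

*Proof.* For a $j$-tuple $x$, define $\psi_x:V_j\to\mathcal E_j$ by projecting the function $\pi\mapsto\Phi(\pi(x))$ onto $\mathcal E_j$. This map commutes with the action of $S_u$, and hence so does its adjoint.

Among functions on $j$-tuples, the orthogonal complement of $V_j$ is spanned by functions that ignore a coordinate. Evaluating such a function at $\pi(x)$ gives a member of $\mathcal F_{j-1}$. Consequently, the images of the maps $\psi_x$ span $\mathcal E_j$.

Let $g\in\mathcal E_j$ be a top eigenvector of $T^*T$. Then $\psi_x^*g\ne0$ for some $x$. This is an eigenvector of $T_\beta^*T_\beta$ in $V_j$ with the same eigenvalue. By damping, that eigenvalue is at most $u^{-2\gamma j}$. ∎

For $1\le j\le2k$, let $\varphi_j\in\mathcal E_j$ represent expectation under $\mu$ on $\mathcal E_j$. For $g\in\mathcal E_j$, the two claims give
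$$|\langle\varphi_j,g\rangle|=|\mathbb E_\mu g|=|(T^rg)(\mathrm{id})|\le u^{(1-\gamma r)j}\|g\|.$$
Applying Claim 13 once more,
$$\|\varphi_j\|_\infty\le\eta^j,\qquad\text{where }\eta=u^{2-\gamma r}.\tag{1}$$
Put $\varphi=1+\sum_{j=1}^{2k}\varphi_j$. By construction,
$$\mathbb E_\mu g=\mathbb E_U[\varphi g]\qquad\text{for all }g\in\mathcal F_{2k}.\tag{2}$$

### 4.2 The Weights

Define $f_0=1$ and, for $m\ge1$,
$$f_m=-\Pi_k\Bigl(\sum_{j=1}^{\min(m,2k)}\varphi_jf_{m-j}\Bigr).\tag{3}$$
By induction, $f_m\in\mathcal F_{\min(m,k)}$. Since $\Pi_k$ is a contraction, (1) also gives inductively
$$\|f_m\|\le\sum_{j=1}^m\eta^j(2\eta)^{m-j}\le(2\eta)^m.$$
By Claim 13,
$$\|f_m\|_\infty\le(2\eta u)^m.\tag{4}$$

We will choose $r$ so that $2\eta u\le1/4$. Then $f=\sum_{m\ge0}f_m$ converges, belongs to $\mathcal F_k$, and takes values in $[1/2,3/2]$. Summing (3) over $m$ gives $\Pi_k(\varphi f)=1$.

For $g\in\mathcal F_k$, the product $fg$ lies in $\mathcal F_{2k}$. Hence (2) yields
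$$\mathbb E_\mu[fg]=\langle\varphi f,g\rangle=\langle\Pi_k(\varphi f),g\rangle=\mathbb E_Ug.$$
Taking $g=1$ shows that $f\mu$ is a probability distribution. Taking $g=\mathbf 1[\pi(x)=y]$ shows that it is $k$-wise independent.

### 4.3 Tossing the Coin

We first bound the cost of computing $f_1(\pi),\dots,f_m(\pi)$. Represent each function as a rational combination of indicators of tuples of length at most $m$. There are $u^{O(m)}$ such indicators. The inner product of two of them is either zero or $1/(u)_i$ for an explicit $i$.

- The expectations under $\mu$ of the indicators of length $j\le\min(m,2k)$ are entries of the $r$-th power of a transition matrix of $\beta$.
- Each required $\varphi_j$ is found by solving linear systems with $u^{O(j)}$ unknowns.
- A product of two indicators is an indicator or zero.
- The projection in (3) is needed only when $m>k$, and amounts to another linear system with $u^{O(m)}$ unknowns.

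All numbers have $(ru^m)^{O(1)}$ bits. Thus exact arithmetic computes these values in $(ru^m)^b$ steps, where the integer $b\ge1$ depends on $a$ but **not on $r$**.

Now choose the constant $r$ so that
$$2\eta u\le\kappa:=u^{-b-1}.$$
By (4), the partial sum $s_m=\sum_{i<m}f_i(\pi)$ is within $2\kappa^m$ of $f(\pi)$.

Let $\xi$ be uniform in $[0,2]$, with its digits generated on demand. The coin shows heads if $\xi<f(\pi)$. In stage $m=1,2,\dots$, compute $s_m$ and an approximation $\tilde\xi$ within $\kappa^m$ of $\xi$. If $|\tilde\xi-s_m|>3\kappa^m$, the comparison is decided and we stop.

Stage 1 takes constant time, since $s_1=1$. Stage $m+1$ is reached only if $|\xi-s_m|\le4\kappa^m$, which has probability at most $4\kappa^m$. The expected number of steps is therefore
$$O(1)+\sum_{m\ge1}O\bigl(\kappa^m(ru^m)^b\bigr)=O(1).$$
This proves Lemma 8. ∎

The running-time bound does not use damping, and stage 1 accepts whenever $\xi<1/2$. Hence the samplers terminate within the stated expected time even after a failed set-up.

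## 5 The Shuffle Is Damping

We now prove Lemma 10. Fix $1\le j\le2k$ and $\Phi\in V_j$, on the domain $[N]$. Let $T$ be the operator of the $\ell$-round shuffle.

**Paths.** A key that leaves its switch through output $t\in[M]$ moves from $x$ to $Mx+t\bmod N$. Its path is therefore specified by its starting point and $\ell$ digits. Read these digits as an integer $t\in[M^\ell]$. The endpoint is
$$\mathrm{end}(x,t)=M^\ell x+t\bmod N.$$

Call a path *regular* if $t<N\lfloor M^\ell/N\rfloor$. Since $M^\ell\ge N^2$, the following hold for every starting point and uniform $t$:

- the path is irregular with probability at most $1/N$;
- conditioned on regularity, its endpoint is exactly uniform;
- without conditioning, each endpoint has probability at most $2/N$.

Two paths *meet* if they use the same switch in the same round. In a collection of paths, a path is *tied* if it is irregular or meets another.

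**Cancellation.** Fix a $j$-tuple $x$ and a vector $t\in[M^\ell]^j$. For $I\subseteq[j]$, put
$$w_I(x,t)=M^{\ell|I|}\Pr[\text{the keys indexed by }I\text{ follow their specified paths}].$$
The probability is either zero or a product of factors $1/(M)_s$, one for each switch used by $s$ of these paths. Since $(M)_s\ge(M/e)^s$, we have $0\le w_I\le e^{\ell|I|}$. For uniform $t$,
$$(T\Phi)(x)=\mathbb E_t\bigl[w_{[j]}(x,t)\,\Phi(\mathrm{end}(x,t))\bigr].$$

Let $\nu_i$ indicate that path $i$ is regular, and define
$$\omega(x,t)=\sum_{I\subseteq[j]}(-1)^{j-|I|}\,w_I(x,t)\prod_{i\notin I}\nu_i.$$
Consider a term with $I\ne[j]$, and choose $i\notin I$. The term depends on $t_i$ only through $\nu_i$. Regular paths have uniform endpoints, and $\Phi$ sums to zero in coordinate $i$. Hence this term, multiplied by $\Phi(\mathrm{end}(x,t))$, has mean zero. It follows that
$$(T\Phi)(x)=\mathbb E_t\bigl[\omega(x,t)\,\Phi(\mathrm{end}(x,t))\bigr].\tag{5}$$

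If path $i$ is not tied, then $\nu_i=1$ and $w_{I\cup\{i\}}=w_I$ for every $I\not\ni i$. The terms of $\omega$ then cancel in pairs. So $\omega$ vanishes unless all $j$ paths are tied. In every case, $|\omega|\le(2e^\ell)^j$.

**The norm.** Apply Cauchy–Schwarz to (5), using
$$\mathbb E_t\,\Phi(\mathrm{end}(x,t))^2\le2^j\|\Phi\|^2.$$
The function $T\Phi$ vanishes on arguments with repeated entries. Averaging over $x\in[N]^j$ therefore gives
$$\|T\Phi\|^2\le(8e^{2\ell})^j\,\Pr_{x,t}[\text{all $j$ paths are tied}]\,\|\Phi\|^2.$$

In this probability, the pairs $(x_i,t_i)$ are independent and uniform. Each path is at a uniform position before every round, so it meets any fixed path with probability at most $\ell M/N$. Lemma 6, with $J=h=j$, bounds the probability by $2^j(j\ell M/N)^{j/2}$.

Since $j\le2u^{1-\epsilon}$, we have $j\ell M/N\le u^{-\epsilon/2}$. Hence
$$\|T\Phi\|\le(4e^\ell)^ju^{-\epsilon j/8}\|\Phi\|\le N^{-\epsilon j/10}\|\Phi\|.$$
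This proves Lemma 10. ∎

## 6 The Feistel Network Is Damping

We now prove Lemma 12. Call a set or tuple of $j$ points *spread* if it occupies at least $j/(2\Delta)$ rows.

### 6.1 The Wiring

**Claim 15.** *With probability at least $1-u^{-c}$, every nonempty set $X$ of at most $2k$ points has the property that $X$ or $W(X)$ is spread.*

*Proof.* Suppose that a set $X$ of $j$ points violates the claim. Form a bipartite multigraph whose left vertices are the rows of $X$ and whose right vertices are the rows of $W(X)$. Each point of $X$ gives an edge, colored by its column. Edges at a common vertex have distinct colors, since $W$ is injective and preserves columns.

There are $j$ edges and fewer than $j/\Delta$ vertices. Repeatedly deleting vertices of degree less than $\Delta$ therefore leaves a nonempty subgraph of minimum degree at least $\Delta$.

In this subgraph, let $A$ be the set of second halves $a_2$ of left vertices. Let $B$ be the set of first halves $a_1'$ of right vertices. Put $s=\max(|A|,|B|)\le2k$.

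Suppose $s=|A|$. For each $a_2\in A$, choose one left vertex $(a_1,a_2)$ and $\Delta$ of its edges. Their colors $b$ satisfy
$$f_1(b,a_2)\in a_1\oplus B.$$
This gives $\Delta s$ constraints at distinct inputs of $f_1$. There are at most $p^{3s}n^{\Delta s}$ choices for $A$, $B$, the values $a_1$, and the colors. For each choice, the constraints hold with probability at most $(s/p)^{\Delta s}$.

If $s=|B|$, choose instead one right vertex $(a_1',a_2')$ for each $a_1'\in B$. The constraints are now $f_2(b,a_1')\in a_2'\oplus A$, and the same count applies.

Finally, $2kn/p\le16u^{-1/30}\le u^{-1/60}$ and $p^3\le u^2$. The total failure probability is at most
$$2\sum_{s\ge1}\bigl(p^3(2kn/p)^\Delta\bigr)^s\le2\sum_{s\ge1}u^{-(c+1)s}\le u^{-c}.\qquad∎$$

### 6.2 Spread Tuples

Fix $1\le j\le2k$. Let $P$ and $P'$ be the operators of a column round and a row round on $L^2([u]^j)$. They are self-adjoint contractions, because every round is an involution. The operator of $\mathsf Q$ is $Q=PP'P$, which is also self-adjoint.

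Write $\mathbf 1_{\rm sp}$ for the indicator of spread tuples, and put
$$\theta=2^j(j/n)^{j/(16\Delta)}.$$

**Claim 16.** *For $\Phi\in V_j$, we have $\|\mathbf 1_{\rm sp}Q\Phi\|\le2\theta\|\Phi\|$.*

*Proof.* Call an entry of a tuple *isolated* if no other entry has its column. Let $\mathcal G$ be the set of tuples with at least $h=j/(4\Delta)$ isolated entries.

**A column round usually leads to $\mathcal G$.** Start from a spread tuple occupying $m\ge j/(2\Delta)$ rows, and choose one representative in each row. Entries in the same row keep distinct columns. A representative lands in the column of a given entry from another row with probability $1/n$.

Apply Lemma 6 to the $m$ independent shifts. At least $m/2$ representatives fail to be isolated with probability at most $2^m(j/n)^{m/4}$. Thus
$$\Pr[\text{the image is not in }\mathcal G]\le2^j(j/n)^{j/(8\Delta)}\le\theta^2.\tag{6}$$

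**The next two rounds damp on $\mathcal G$.** Put $\Psi=P\Phi\in V_j$. Let $A_i$ average over the row of entry $i$, and let $B_i$ average over its column. These are commuting orthogonal projections, and $A_iB_i\Psi=0$.

Fix a set $I$ of indices with $|I|\ge h$, and write $A_I=\prod_{i\in I}A_i$. On tuples whose isolated entries are exactly those in $I$, a row round gives these entries independent uniform rows. Hence $P'\Psi=P'A_I\Psi$ on these tuples. Moreover,
$$A_I\Psi=A_I\Psi_I,\qquad\text{where }\Psi_I=\prod_{i\in I}(1-B_i)\Psi.$$

If entry $i$ is alone in its row, then $\Psi=P\Phi$ does not depend on its column. Therefore $\Psi_I$ vanishes unless every entry in $I$ shares its row with another entry.

Choose the rows in $I$ uniformly and fix the others. By Lemma 6, this sharing event has probability at most $2^j(j/p^2)^{h/2}$. Cauchy–Schwarz and $\|\Psi_I\|\le\|\Phi\|$ give
$$\|A_I\Psi\|^2\le2^j(j/p^2)^{h/2}\|\Phi\|^2.$$
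Summing over at most $2^j$ sets $I$, and using $p^2\ge n$, we obtain
$$\|\mathbf 1_{\mathcal G}P'P\Phi\|\le\theta\|\Phi\|.\tag{7}$$

**Combining the bounds.** Put $\Theta=P'P\Phi$, so that
$$Q\Phi=P(\mathbf 1_{\mathcal G}\Theta)+P\bigl((1-\mathbf 1_{\mathcal G})\Theta\bigr).$$
The first term has norm at most $\theta\|\Phi\|$, by (7). At a spread tuple $x$, (6) and Cauchy–Schwarz bound the square of the second term by $\theta^2P(\Theta^2)(x)$. The mean of $P(\Theta^2)$ is $\|\Theta\|^2\le\|\Phi\|^2$. This proves the claim. ∎

### 6.3 The Whole Network

Fix a wiring that satisfies Claim 15, and let $T$ be the operator of the distribution in Lemma 12. For $\Phi,\Phi'\in V_j$, self-adjointness of $Q$ gives
$$\langle\Phi',T\Phi\rangle=\mathbb E_x\bigl[(Q\Phi')(x)\,(Q\Phi)(W(x))\bigr].$$
Only arguments with distinct entries contribute. For each of them, $x$ or $W(x)$ is spread. Cauchy–Schwarz and Claim 16 therefore give
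$$|\langle\Phi',T\Phi\rangle|\le\|\mathbf 1_{\rm sp}Q\Phi'\|\,\|Q\Phi\|+\|Q\Phi'\|\,\|\mathbf 1_{\rm sp}Q\Phi\|\le4\theta\|\Phi'\|\,\|\Phi\|.$$

Take $\Phi'=T\Phi$. Since $j/n\le2u^{-1/30}$,
$$\|T\Phi\|\le4\theta\|\Phi\|\le u^{-j/(500\Delta)}\|\Phi\|.$$
This proves Lemma 12. ∎

## 7 Bounds in the Cell-Probe Model

The lower bound is Siegel's [Sie04], adapted to permutations. We give the short proof by cell sampling, in the style of [Lar12].

**Lemma 17.** *Let $2\le k\le u/2$ and $S\ge k$. Evaluating a $k$-wise independent permutation stored in $S$ cells requires*
$$t=\Omega\left(\min\left\{k,\ \frac{\log(u/k)}{\log(2S/k)}\right\}\right)$$
*probes.*

*Proof.* Put $s=\lfloor k\log u/(4w)\rfloor$. If $s<2t$, then $t=\Omega(k)$. Assume now that $s\ge2t$.

A set $C$ of $s$ addresses *resolves* a query if all probes of that query lie in $C$. The contents of $C$ determine both the resolved queries and their answers. Any particular contents that resolve at least $k$ queries therefore occur with probability at most $1/(u)_k$.

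Hence a fixed $C$ resolves at least $k$ queries with probability at most
$$2^{sw}/(u)_k\le u^{k/4}/u^{3k/4}\le1/u.$$
So the expected number of queries it resolves is at most $k$.

On the other hand, for any memory contents, a uniformly random $C$ resolves each query with probability at least $(s)_t/(S)_t\ge(s/(2S))^t$. Thus $u(s/(2S))^t\le k$. Since $s=\Omega(k)$, the lemma follows. ∎

In particular, suppose that $k=\omega(1)$ and $k\le u^{1-\Omega(1)}$. Then constant time requires $ku^{\Omega(1)}$ cells, so the factor $u^\epsilon$ in Theorem 9 cannot be replaced by $u^{o(1)}$.

*Proof of Theorem 3.* The lower bound follows from Lemma 17, since $\log u\le k\le u^{1/6}$.

For the upper bound, put $t=\lceil4\log u/\log(S/k)\rceil$. Take a $Ck$-unique map from Theorem 4(2) as advice. Lemma 5, applied to bit strings under exclusive-or, gives a $Ck$-wise independent family with $O(t)$ probes and $O(tku^{1/t})$ cells per function.

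Apply Theorem 11, with a successful wiring fixed as further advice. The resulting permutation is exactly $k$-wise independent, with no failure event, and is evaluated with $O(t)$ probes.

Finally, $u^{1/t}\le(S/k)^{1/4}$ and $t=O(\log u)=O((S/k)^{1/2})$. The space is therefore $O(k(S/k)^{3/4})$ cells, which is at most $S$ for large $u$. ∎
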